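\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\title{Long intervals of path and odd cycle lengths in $2$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how long an interval of path lengths between two given vertices is forced by minimum degree, measured against the lengths themselves.
Let $G$ be a $2$-connected graph with $n$ vertices and minimum degree at least $k$, where $k$ is large, and let $\sigma=\log_2(2n/k)$.
We prove the following, with an absolute constant $c>0$.
\begin{enumerate}
\item Any two vertices of $G$ are joined by paths of all lengths of one parity in an interval $[a,\,a+ck(1+a/\sigma)]$.
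\item If $G$ is non-bipartite, then it contains cycles of all odd lengths in such an interval. In particular, the reciprocals of its odd cycle lengths sum to at least $\frac12\ln(1+ck/\sigma)$.
\item If $G$ is non-bipartite and $k\geq c^{-1}(\log_2 n)^{0.525}$, then $G$ contains a cycle of odd prime length.
\end{enumerate}
The first two statements are best possible apart from the value of $c$.
The first is a multiplicative version of the path theorem of Gao, Huo, Liu and Ma.
The second shows that, in the odd cycle problem of Erd\H{o}s and Hajnal, large chromatic number can be replaced by $2$-connectivity, one odd cycle and minimum degree of larger order than $\log n$, and that this threshold is sharp.
\end{abstract}

\section{Introduction}
Two kinds of theorems guarantee many consecutive cycle lengths in a graph.
Those of the first kind are additive: minimum degree $k$ yields a progression of lengths with order $k$ terms.
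They have paths with prescribed ends as their main tool, and so they produce odd cycles under very weak assumptions; see \cite{BV,Fan,LiuMa,GHLM}.
Those of the second kind are multiplicative: they yield an interval of lengths whose endpoints have a large ratio.
This is what is needed to meet a sparse set such as the powers of two, or to make the sum of reciprocals large; see \cite{LMo,LYZ,MMPS}.
For odd cycles, these theorems assume that the graph is far from bipartite.
In this paper we find the multiplicative conclusion that holds under the weak assumptions of the first kind.

Throughout, $k_0=2\cdot10^{10}$ and $c=10^{-15}$. We have not tried to optimize these constants.
When a graph has at most $n$ vertices and we assume a degree bound $k$, we write
\[
\sigma=\log_2(2n/k).
\]

\subsection{Paths of consecutive lengths}
Paths are called \emph{admissible} if their lengths are at least two and form an arithmetic progression with difference one or two.
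Extending work of Fan \cite{Fan} and of Liu and Ma \cite{LiuMa}, Gao, Huo, Liu and Ma proved the next theorem, and derived from it conjectures of Thomassen, of Dean, and of Sudakov and Verstra\"ete.

\begin{theo}[Gao, Huo, Liu and Ma \cite{GHLM}]\label{thm:GHLM}
Let $x,y$ be distinct vertices of a $2$-connected graph in which all other vertices have degree at least $k+1$. Then there are $k$ admissible paths from $x$ to $y$.
\end{theo}

The number $k$ is exact for complete graphs, but it does not grow with the lengths of the paths.
Liu and Montgomery \cite{LMo} obtained far longer progressions between two vertices of a suitable bipartite expander.
However, two prescribed vertices of a general graph may be far from every expander that it contains.
Our first result applies to any two vertices.

\begin{theo}\label{thm:paths}
Let $k\geq k_0$, and let $x,y$ be distinct vertices of a $2$-connected graph $G$ with at most $n$ vertices, in which all other vertices have degree at least $k$.
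Then there is a positive integer $a$ such that $G$ contains a path from $x$ to $y$ of every length $\ell\equiv a\pmod 2$ with
\[
a\leq \ell\leq a+ck\Big(1+\frac{a}{\sigma}\Big).
\]
\end{theo}

Since $a$ is at least the distance $D$ between $x$ and $y$, this gives $\Omega(k+kD/\sigma)$ admissible paths.
Thus it recovers Theorem~\ref{thm:GHLM} for large $k$ up to a constant factor, and improves on it when $D$ is much larger than $\sigma$.
The ratio of the endpoints of the interval is at least $1+ck/\sigma$. The following examples show that nothing better is true, apart from the constant.

\begin{prop}\label{prop:sharp}
For all integers $k\geq2$ and $\sigma\geq3$, there is a $2$-connected bipartite graph with $n=2^{\sigma-1}k$ vertices and minimum degree at least $k$, containing two non-adjacent vertices $x,y$ such that the lengths of the paths from $x$ to $y$ are exactly
$\sigma-1,\ \sigma+1,\ \ldots,\ \sigma+2k-3$.
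\end{prop}

\subsection{Odd cycles and the sum of reciprocals}
Let $L_o(G)$ be the set of odd cycle lengths of $G$.
Erd\H{o}s and Hajnal asked whether $\sum_{\ell\in L_o(G)}1/\ell$ tends to infinity with the chromatic number $\chi(G)$.
Liu and Montgomery \cite{LMo} proved that this sum is at least $(\frac12-o(1))\ln\chi(G)$.
Liu, Yu and Zeng \cite{LYZ} recently improved the bound to $\frac12\ln\chi(G)-O(1)$.
Their argument applies more generally when the deletion of any bipartite subgraph leaves a subgraph of large average degree.

Odd cycles behave differently in the additive theory.
Thomassen \cite{Th} conjectured that every $2$-connected non-bipartite graph with minimum degree at least $k+1$ has cycles of all lengths modulo $k$, and this was proved in \cite{GHLM}.
Such a graph may become bipartite after the deletion of a single edge, and then the results just quoted say nothing about its odd cycles.
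The number of consecutive odd lengths previously guaranteed under Thomassen's assumptions is linear in $k$; see \cite{LiuMa}.
We prove the following.

\begin{theo}\label{thm:odd}
Let $k\geq k_0$, and let $G$ be a $2$-connected non-bipartite graph with at most $n$ vertices and minimum degree at least $k$.
Then there is an odd integer $a\geq3$ such that $G$ contains a cycle of every odd length $\ell$ with
\[
a\leq \ell\leq a+ck\Big(1+\frac{a}{\sigma}\Big).
\]
\end{theo}

This determines the answer to the question of Erd\H{o}s and Hajnal for this class of graphs, including the coefficient $\frac12$.

\begin{cor}\label{cor:harm}
Every graph $G$ as in Theorem~\ref{thm:odd} satisfies
\[
\sum_{\ell\in L_o(G)}\frac1\ell\ \geq\ \frac12\ln\Big(1+\frac{ck}{\sigma}\Big).
\]
Whenever $\sigma\geq3$ is an odd integer, there is such a graph for which the sum is at most $\frac12\ln(1+3k/\sigma)$.
\end{cor}

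\begin{proof}
The lower bound follows from Theorem~\ref{thm:odd} and the inequality $1/\ell\geq\frac12\ln\frac{\ell+2}{\ell}$.
For the upper bound, add the edge $xy$ to the graph of Proposition~\ref{prop:sharp}.
Every odd cycle uses this edge, so the odd cycle lengths are $\sigma,\sigma+2,\ldots,\sigma+2k-2$.
As $1/\ell\leq\frac12\ln\frac{\ell+1}{\ell-1}$, their reciprocals sum to at most $\frac12\ln(1+\frac{2k}{\sigma-1})$.
\end{proof}

In particular, minimum degree $k=k(n)$ forces the sum to tend to infinity if and only if $k/\log n\to\infty$.

\subsection{Cycle lengths in sparse sets}
Sets of integers that meet the cycle lengths of all graphs of large average degree, or of large chromatic number, were studied in \cite{LMo} and characterized in \cite{LYZ}.
For $2$-connected non-bipartite graphs, the degree that is needed depends on the gaps of the set at scale $\log n$.

\begin{cor}\label{cor:sparse}
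Let $A\geq1$ and $0<\theta\leq1$, and let $S$ be a set of odd integers that meets $[a,\,a+Aa^\theta]$ for every integer $a\geq3$.
Then every $2$-connected non-bipartite graph with $n$ vertices and minimum degree at least $c^{-1}A(\log_2n)^\theta$ has a cycle whose length is in $S$.
\end{cor}

\begin{proof}
Let $k$ be the minimum degree. Then $k\geq k_0$ and $\sigma\leq\log_2n$, so $ck(1+a/\sigma)\geq ck(a/\sigma)^\theta\geq Aa^\theta$. Now apply Theorem~\ref{thm:odd}.
\end{proof}

Thus minimum degree $O(\log n)$ forces a cycle of length $2^j+1$ for some $j\geq1$, and $O(\sqrt{\log n})$ forces a cycle whose length is an odd square.
Both orders are best possible. Indeed, if $u<u'$ are consecutive elements of $S$ with $u'-u\geq 6$, then the graph used in Corollary~\ref{cor:harm}, with $\sigma=u+2$ and $k=(u'-u)/2-1$, has no cycle length in $S$.
By the theorem of Baker, Harman and Pintz \cite{BHP} that $[z-z^{0.525},z]$ contains a prime for all large $z$, minimum degree $O((\log n)^{0.525})$ forces a cycle of odd prime length.
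(In the form stated in the abstract, $c$ is decreased to absorb the constant $A$.)
No constant degree suffices, because the gaps between primes are unbounded.

Theorem~\ref{thm:paths} also places cycles through a prescribed edge.

\begin{cor}\label{cor:two}
In a $2$-connected bipartite graph with $n$ vertices and minimum degree at least $4c^{-1}\log_2n$, every edge lies on a cycle whose length is a power of two.
\end{cor}

\begin{proof}
The ends of the edge are joined by paths of all odd lengths in $[a,5a+4]$, for some odd $a$.
So the edge lies on cycles of all even lengths in $[a+3,5a+5]$, and one of these is a power of two.
\end{proof}

Again $\log n$ is the right order, by Proposition~\ref{prop:sharp} with $\sigma=2^j+2$ and $k=2^{j-1}-1$.
Our results depend on $n$, so they do not imply those of \cite{LMo,LYZ}.
The dependence is unavoidable for $2$-connected graphs.
We have not been able to decide whether it can be removed for graphs of large connectivity.

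\medskip

The proofs have two parts.
We first show that every dense graph contains a subgraph in which any two vertices are joined by $\Omega(k)$ admissible paths, the shortest having length $O(\sigma)$.
This uses consecutive layers of a breadth-first search, an idea of Bondy and Simonovits \cite{BS} that was developed by Verstra\"ete \cite{V}.
Placing such subgraphs in series is in the spirit of the adjusters of \cite{LMo} and the detours of \cite{LYZ}.
The second part, which is the main point, is to find a path that can use one of these subgraphs once in every $O(\sigma)$ steps on average.
For this we cover the sparse part of the graph by a shallow forest, delete all other edges that are not needed for $2$-connectivity, and apply induction to rooted graphs in the sense of \cite{LiuMa,GHLM}.

Section~\ref{sec:prelim} contains notation and standard facts.
Sections~\ref{sec:flex} and~\ref{sec:route} carry out the two parts.
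In Section~\ref{sec:proofs} we prove Theorems~\ref{thm:paths} and~\ref{thm:odd} and Proposition~\ref{prop:sharp}.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple. We write $v(H)$ for the number of vertices of $H$, and $|P|$ for the length of a path or cycle $P$.
For a vertex set $B$, let $N(B)$ be the set of vertices outside $B$ with a neighbor in $B$.
We use three standard facts without comment.
A non-empty graph $H$ with at least $d\,v(H)$ edges, where $d>0$, has a subgraph of minimum degree at least $d$.
A graph of minimum degree at least $d$ has a path of length at least $d$.
In a $2$-connected graph, any two distinct vertices are joined by a path through any given edge.

A \emph{rooted graph} $(G,x,y)$ is a graph with two distinct \emph{roots} $x,y$. It is \emph{$2$-connected} if $G+xy$ is $2$-connected.
In that case, if $G$ itself is not $2$-connected, then its blocks form a chain, with $x$ and $y$ as non-cut-vertices of the first and last block.
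Replacing an edge $uv$ of a $2$-connected graph by a $2$-connected rooted graph with roots $u,v$ preserves $2$-connectivity.

Let $(G,x,y)$ be $2$-connected, and let $B$ be a non-empty subset of $V(G)-\{x,y\}$ with $N(B)=\{u,v\}$.
Then $(G[B\cup\{u,v\}],u,v)$ is a $2$-connected rooted graph. We call it a \emph{part} of $G$, with \emph{interior} $B$.
For example, each component of $G-\{x,y\}$ is the interior of a part, and each $2$-connected block of the chain above is a part.
We need one case of Tutte's decomposition of $2$-connected graphs.

\begin{lem}[Tutte \cite{Tutte}]\label{lem:tutte}
Let $(G,x,y)$ be a rooted graph such that $G-xy$ is $2$-connected and $G-\{x,y\}$ is connected.
Then there is a $3$-connected graph $T$ with $V(T)\subseteq V(G)$ and $xy\in E(T)$, and a partition of $E(T)-\{xy\}$ into \emph{real} and \emph{virtual} edges, with the following property.
The graph $G-xy$ is obtained from $T-xy$ by replacing each virtual edge $uv$ by a part of $G$ with roots $u,v$. The interiors of these parts are disjoint from each other and from $V(T)$.
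\end{lem}

In particular, two vertices of $T$ that are adjacent in $G$ are adjacent in $T$.
Moreover, if $e$ is real, then $(G+xy)-e$ is $2$-connected, because $T-e$ is.

When we consider odd cycles, each edge will carry a \emph{parity} in $\mathbb Z_2$. The parity of a path or cycle is the sum over its edges, and a cycle of parity $1$ is called \emph{odd}.
The usual notion is the case in which all parities are $1$.
A graph has no odd cycle if and only if its vertices can be labelled by $\mathbb Z_2$ so that the parity of every path is the sum of the labels of its ends.

\begin{lem}\label{lem:ear}
Let $G$ be a graph with parities, and let $Z$ be an odd cycle of $G$.
\begin{enumerate}
\item Let $H$ be a connected subgraph without odd cycles that meets $Z$ in at least two vertices. Then $Z$ has a subpath $W$ that meets $H$ exactly in its two ends, and whose parity differs from that of the paths in $H$ between these ends.
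\item If $G$ is $2$-connected, then every edge lies on an odd cycle.
\end{enumerate}
\end{lem}

\begin{proof}
For the first statement, label $H$ as above and cut $Z$ at its vertices in $H$. If the parity of every piece were the sum of the labels of its ends, then $Z$ would be even.
For the second, join the ends of an edge not in $Z$ to $Z$ by two disjoint paths, possibly trivial, and close the cycle with the appropriate arc of $Z$.
\end{proof}

\section{Flexible subgraphs}\label{sec:flex}
Fix $n\geq k\geq k_0$, so that $\sigma\geq1$, and put
\[
q=\lfloor10^{-10}k\rfloor\geq2,\qquad s=\lceil1000\sigma\rceil .
\]
A bipartite graph $H$ with at least two vertices is \emph{flexible} if for any two distinct vertices there is $\ell\leq s$ such that they are joined in $H$ by paths of lengths $\ell,\ell+2,\ldots,\ell+2q$.
Note that $H$ then has diameter at most $s$ and at least $2q+2$ vertices.

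\subsection{Finding a flexible subgraph}

\begin{lem}\label{lem:tree}
Let $H$ be a bipartite graph with at most $n$ vertices and minimum degree at least $\delta\geq12$, and let $z\in V(H)$.
Then there are a subgraph $H'$ of minimum degree at least $\delta/6$, a tree $T\subseteq H$, and an integer $r$ with $1\leq r\leq1+\log_2(n/\delta)$ such that
\begin{enumerate}
\item $A=V(T)\cap V(H')$ is the set of all vertices of $H'$ in one class of the bipartition of $H$;
\item $T$ is a union of paths of length $r$ from $z$ to $A$, and every vertex of $A$ is a leaf of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L_i$ be the set of vertices at distance $i$ from $z$, and let $i\geq1$ be least with $|L_{i+1}|\leq2|L_i|$.
Then $|L_{i-1}|\leq|L_i|$ and $|L_i|\geq2^{i-1}\delta$, so $i\leq1+\log_2(n/\delta)$.
At least $\delta|L_i|$ edges join $L_i$ to $L_{i-1}\cup L_{i+1}$.
Hence, for some $r\in\{i-1,i\}$, the graph $H[L_r\cup L_{r+1}]$ has at least $\delta|L_i|/2$ edges and at most $3|L_i|$ vertices.
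Let $H'$ be a subgraph of it with minimum degree at least $\delta/6\geq2$.
We have $r\geq1$, since $H[L_0\cup L_1]$ is a star.
Let $T$ be the union of the paths from $z$ to $V(H')\cap L_r$ in a breadth-first search tree.
\end{proof}

\begin{lem}\label{lem:flex}
Every non-empty graph $J$ with at most $n$ vertices and at least $\frac{k}{10}v(J)$ edges has a flexible subgraph.
\end{lem}

\begin{proof}
Let $H_0$ be a bipartite subgraph of $J$ with minimum degree at least $k/20$.
Apply Lemma~\ref{lem:tree} nine times. At step $j$ we apply it to $H_{j-1}$, with $\delta=k/(20\cdot6^{j-1})$ and a vertex $z_j$, and obtain $H_j$, $T_j$ and $A_j$.
We choose $z_2,z_3\in A_1$, $z_5,z_6\in A_4$ and $z_8,z_9\in A_7$. This is possible because each $H_j$ has vertices in both classes.
Since $20\cdot6^8<2^{26}$, every $T_j$ has depth at most $\rho=27\sigma$.

The set $V(T_j)-A_j$ contains $z_j$ and is contained in $V(H_{j-1})-V(H_j)$.
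So these nine sets are disjoint from each other and from $H_9$.
Let $R_1$ be the path from $z_2$ to $z_3$ in $T_1$, let $R_2$ be the path from $z_5$ to $z_6$ in $T_4$, and let $R_3$ be the path from $z_8$ to $z_9$ in $T_7$. Each has length at most $2\rho$.

The minimum degree of $H_9$ is at least $k/(20\cdot6^9)\geq6q+11$, so $H_9$ contains three disjoint paths with $2q+4$ vertices each.
Deleting one end from each, we obtain disjoint paths $Q_1,Q_2,Q_3$ of length $2q+2$, with both ends in $A_3,A_6,A_9$ respectively.
Let $D_1$ be the union of $Q_1$, the paths in $T_3$ from $z_3$ to $A_3\cap V(Q_1)$, and the paths in $T_5$ from $z_5$ to $A_5\cap V(Q_1)$.
We call $z_3,z_5$ the \emph{ends} of $D_1$.
Define $D_2$ in the same way from $Q_2,T_6,T_8$, and $D_3$ from $Q_3,T_9,T_2$.
The graphs $D_1,D_2,D_3$ are disjoint, and
\[
H=R_1\cup D_1\cup R_2\cup D_2\cup R_3\cup D_3
\]
is a ring in which consecutive members share one end and are otherwise disjoint. Each $D_i$ has two properties.
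\begin{itemize}
\item[(a)] Its ends are joined by paths of lengths $\ell,\ell+2,\ldots,\ell+2q$, for some $\ell\leq2\rho+1$.
\item[(b)] Each of its vertices lies on a path between its ends of length at most $2\rho+2$.
\end{itemize}
We check these for $D_1$.
For (a), go from $z_3$ through $T_3$ to the first vertex of $Q_1$, follow $Q_1$ to a vertex of $A_5$, and go through $T_5$ to $z_5$.
The part in $T_5$ has the same length for every choice, and every second vertex of $Q_1$ is in $A_5$.
For (b), every vertex of $Q_1$ in one of $A_3,A_5$ belongs to the other or has a neighbor on $Q_1$ that does. This deals with all vertices in the two trees.
A remaining vertex is internal on $Q_1$, and both its neighbors on $Q_1$ lie in $A_3\cap A_5$. So (b) holds for it too.

Now let $u,v$ be distinct vertices of $H$. Some $D_i$ contains neither of them. Fix a path $P$ of length at most $2\rho+2$ between its ends.
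By (b), $u$ lies on a cycle of length at most $12\rho+6$ that goes around the ring and meets $D_i$ exactly in $P$. The same holds for $v$.
The union of these two cycles is $2$-connected, so it contains a path from $u$ to $v$ through an edge of $P$.
This path has length at most $24\rho+12$ and contains all of $P$.
Replace $P$ by the paths given by (a). The shortest resulting path has length at most $26\rho+13\leq s$. Hence $H$ is flexible.
\end{proof}

\subsection{Clusters and a shallow forest}
Let $G$ be a graph with at most $n$ vertices.
An edge of $G$ is \emph{flexible} if it lies in a flexible subgraph of $G$.
A \emph{cluster} is a component of the graph formed by the flexible edges and their ends.
The clusters are vertex-disjoint, and each has at least $2q+2\geq6$ vertices.

\begin{lem}\label{lem:cluster}
For any two distinct vertices $u,v$ of a cluster $K$, there are integers $t\geq1$ and $\ell\leq4st$ such that $K$ contains paths from $u$ to $v$ of lengths $\ell,\ell+2,\ldots,\ell+2qt$.
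\end{lem}

\begin{proof}
Let $P=v_0v_1\ldots v_p$ be a shortest path from $u$ to $v$ in $K$, and let $t=\lceil p/(3s)\rceil$.
For $0\leq i<t$, let $H_i\subseteq K$ be a flexible subgraph containing the edge $v_{3si}v_{3si+1}$.
Every vertex of $H_i$ is within distance $s$ of $v_{3si}$ in $K$.
Since $P$ is a shortest path, the graphs $H_i$ are disjoint, and so are the minimal subpaths $P_i$ of $P$ containing $V(H_i)\cap V(P)$.
Each $P_i$ has two distinct ends in $H_i$.
Replace the paths $P_i$, independently, by paths in $H_i$ with the same ends.
This gives the required lengths, with $\ell\leq p+st\leq4st$.
\end{proof}

The vertices outside the clusters are handled by the next lemma.

\begin{lem}\label{lem:forest}
Let $R$ be a set of vertices of $G$ that have degree at least $k$ and lie in no cluster.
Then $G$ contains a forest in which every vertex of $R$ has degree at least five and every path has length at most $8\sigma$.
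\end{lem}

\begin{proof}
Let $d=k/10$. No edge with an end in $R$ is flexible.
So, by Lemma~\ref{lem:flex}, any non-empty subgraph $J$ all of whose edges meet $R$ has fewer than $d\,v(J)$ edges.

Let $R_0=R$, and let $R_{i+1}$ be the set of vertices of $R_i$ with more than $4d$ neighbors in $R_i$.
Then $|R_{i+1}|\leq|R_i|/2$, and $R_{i+1}$ is empty once $|R_i|\leq4d$.
Give rank $i+1$ to the vertices of $R_i-R_{i+1}$, and rank $0$ to the vertices outside $R$.
All ranks are at most $\sigma+3$, and every vertex of $R$ has at least $6d$ \emph{lower neighbors}, that is, neighbors of smaller rank.

Let $X$ be a non-empty subset of $R$, and let $Y$ be the set of lower neighbors of vertices in $X$.
Counting the edges from vertices of $X$ to their lower neighbors gives $6d|X|<d(|X|+|Y|)$, so $|Y|>5|X|$.
By Hall's theorem, we can assign five lower neighbors to each vertex of $R$ as its children, so that no vertex is assigned twice.
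The edges from parents to children form a forest.
Along a path of this forest the rank first rises and then falls, so the path has length at most $2\sigma+6\leq8\sigma$.
\end{proof}

\section{Paths and odd cycles through cliques}\label{sec:route}
We will replace each cluster by a complete graph. This section treats the resulting structure.

Fix $h\geq1$. A \emph{frame} is a $2$-connected rooted graph $(G,x,y)$, together with a family of disjoint cliques and a forest $F\subseteq G$, such that
\begin{itemize}
\item each clique in the family has at least six vertices;
\item every path in $F$ has length at most $h$;
\item every vertex other than $x,y$ belongs to a clique in the family or has degree at least five in $F$.
\end{itemize}
In this section, ``clique'' always means a member of the family.
Every non-root vertex of a frame has degree at least five.
Every frame has a clique, since otherwise $F$ would have at least five leaves, and some leaf would not be a root.

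A \emph{passage} of a path or cycle $P$ is an edge of $P$ with both ends in one clique.
We call $P$ \emph{clean} if, for each passage, $P$ contains no other vertex of the corresponding clique.

A part of a frame is again a frame, with the restriction of $F$ and with the cliques that meet its interior.
These cliques are contained in the part, and any other clique meets the part only in its roots.
So a clean path or cycle of a part is clean in $G$.

Suppose that $T$ is obtained from a frame by Lemma~\ref{lem:tutte}. Call a clique \emph{central} if it is contained in $V(T)$.
Every other clique lies in one of the parts that replace virtual edges.
Let $Q$ be a path or cycle in $T$ that is clean with respect to the central cliques, and that uses $xy$ only if $xy\in E(G)$.
To \emph{expand} $Q$, we keep its passages in central cliques, which are edges of $G$, and we replace each of its other virtual edges by a clean root-to-root path, having at least one passage, in the corresponding part.
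The result is clean in $G$. Its passages are the central passages of $Q$ together with those of the inserted paths.

Put
\[
\beta(N)=2\log_2N+2h+3 .
\]

\subsection{Paths}

\begin{lem}\label{lem:path}
Let $(G,x,y)$ be a frame with $N$ cliques, and let $\Lambda\geq4\beta(N)$.
Then $G$ has a clean path from $x$ to $y$ with $m\geq1$ passages and length at most $\Lambda(m-1)+\beta(N)$.
In particular, it has one of length at most $4\beta(N)m$.
\end{lem}

\begin{proof}
Let $G$ be a counterexample with $|V(G)|+|E(G)|$ minimum, and write $\beta=\beta(N)$.
We first simplify the frame near its roots, by repeating the following operations.
\begin{itemize}
\item If the roots are adjacent and do not lie in a common clique, delete the edge between them.
\item If the roots are non-adjacent and one of them has degree one, delete it and make its neighbor a root.
\end{itemize}
Each operation yields a frame with the same cliques.
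A new root has degree at least four when it is created. After that, it loses at most one edge for each vertex that serves as the other root.
So, as long as neither root has been replaced twice, every new root has degree at least two. Hence each root is replaced at most once.

Let $(G',x',y')$ be the final frame.
The deleted vertices lie in no clique, so it suffices to find a clean path from $x'$ to $y'$ in $G'$ with $m\geq1$ passages and length at most
\begin{equation}\label{eq:goal}
\Lambda(m-1)+\beta-2 .
\end{equation}
If $x'$ and $y'$ lie in a common clique, then the edge $x'y'$ is such a path.
So we may assume that they are non-adjacent and that both have degree at least two.

\medskip
{\bf Case 1.} $G'$ is not $2$-connected.

The blocks of $G'$ form a chain. The first and last blocks are $2$-connected.
No two consecutive blocks are single edges, because every cut-vertex has degree at least five.
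So there are $t\geq2$ blocks that are $2$-connected, and at most $t-1$ that are edges.
Apply the lemma to each $2$-connected block, obtaining paths with $m_1,\ldots,m_t$ passages, and concatenate.
Each clique lies in one block, so the resulting path is clean and has $m=\sum m_i$ passages.
Its length is at most $\Lambda(m-t)+t\beta+t-1\leq\Lambda(m-1)$, which is within \eqref{eq:goal}.

\medskip
{\bf Case 2.} $G'-\{x',y'\}$ is disconnected.

Each clique meets exactly one component of this graph.
So some component is the interior of a part with at most $N/2$ cliques.
Apply the lemma to this part. Since $\beta(N/2)=\beta-2$, we obtain \eqref{eq:goal}.

\medskip
{\bf Case 3.} $G'$ is $2$-connected and $G'-\{x',y'\}$ is connected.

Let $T$ be given by Lemma~\ref{lem:tutte} for $(G',x',y')$.
We claim that every real edge $e$ belongs to $F$ or lies in a central clique.
Indeed, $(G'+x'y')-e$ is $2$-connected.
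Reversing an operation of the second kind subdivides the edge between the roots or adds a path parallel to it, so $(G+xy)-e$ is also $2$-connected.
If $e$ were in neither $F$ nor a clique, then $G-e$ would be a smaller counterexample.
Finally, a clique containing both ends of a real edge is central. This proves the claim.

We now find a path $Q$ from $x'$ to $y'$ in $T-x'y'$, clean with respect to the central cliques, that has a central passage or two virtual edges.

Suppose that there is a central clique.
Among the paths from $x'$ to $y'$ in $T-x'y'$ that contain two vertices of some central clique, let $Q$ be a shortest one. Such a path exists because $T-x'y'$ is $2$-connected.
If $Q$ contains at least two vertices of a central clique $K$, then the first and last of them are consecutive on $Q$, since otherwise the edge between them would shorten $Q$.
So $Q$ is clean and has a central passage.

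Suppose that there is no central clique. Then all real edges belong to $F$.
If a vertex $v\notin\{x',y'\}$ of $T$ is incident with two virtual edges $vu_1,vu_2$, then two disjoint paths from $\{u_1,u_2\}$ to $\{x',y'\}$ in $T-v$, together with $u_1vu_2$, form the required path.
Otherwise every vertex of $T$ other than $x',y'$ is incident with at least two real edges.
As the real edges form a forest, they form a Hamilton path of $T$ from $x'$ to $y'$.
Together with $x'y'$ this is a Hamilton cycle, and all its chords are virtual.
A $3$-connected graph is not outerplanar, so two of the chords cross.
These two chords and three segments of the Hamilton path form the required path.

Let $Q$ have $p$ central passages and $t$ other virtual edges, and put $w=p+t$. Thus either $w\geq2$, or $p=1$ and $t=0$.
By the claim, the remaining edges of $Q$ form at most $w+1$ paths in $F$.
Expand $Q$, applying the lemma to the $t$ parts.
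We obtain a clean path with $m\geq w$ passages and length at most
\[
\Lambda(m-w)+p+t\beta+(w+1)h .
\]
If $w=1$, this is $\Lambda(m-1)+2h+1$, which is within \eqref{eq:goal}.
If $w\geq2$, then $p+t\beta+(w+1)h\leq2w\beta\leq\Lambda(w-1)$, and \eqref{eq:goal} holds again.
\end{proof}

\subsection{Odd cycles}

\begin{lem}\label{lem:cycle}
Let $(G,x,y)$ be a frame with $N$ cliques whose edges carry parities.
Suppose that $G$ has an odd cycle, but no clique spans one.
Then $G$ has a clean odd cycle with $m\geq1$ passages and length at most $6\beta(N)m$.
\end{lem}

\begin{proof}
Let $G$ be a counterexample with $|V(G)|+|E(G)|$ minimum, and write $\beta=\beta(N)$.
Then no part with fewer vertices than $G$ has an odd cycle. In particular, $G$ is $2$-connected.

Suppose that $G-\{x,y\}$ is disconnected, and consider the parts given by its components.
In each of them, all paths from $x$ to $y$ have the same parity.
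Since $G$ has an odd cycle, this parity is different for some two of the parts. In particular, $xy\notin E(G)$.
The paths given by Lemma~\ref{lem:path} in these two parts form a clean odd cycle of length at most $4\beta m$, where $m\geq 2$ is its number of passages. This is a contradiction.

Suppose that $xy\in E(G)$ and that $x,y$ do not lie in a common clique.
Then $G-xy$ is a frame, so it has no odd cycle, by minimality.
Hence every cycle through $xy$ is odd.
Adding $xy$ to the path given by Lemma~\ref{lem:path} in $G-xy$ again gives a contradiction.

So $G-\{x,y\}$ is connected, and either $xy\notin E(G)$ or $x,y$ lie in a common clique. In both cases $G-xy$ is $2$-connected.
Let $T$ be given by Lemma~\ref{lem:tutte}.
Let $T^\circ=T$ if $xy\in E(G)$, in which case $xy$ lies in a central clique, and let $T^\circ=T-xy$ otherwise.
Give each virtual edge the common parity of the root-to-root paths in its part.
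Then $T^\circ$ is $2$-connected and has an odd cycle, and no central clique spans an odd cycle of $T^\circ$.

Call a real edge \emph{exceptional} if it is in neither $F$ nor a clique. We claim that there are at most two such edges.
If $e$ is exceptional, then $G-e$ is a frame, so it has no odd cycle. Hence a cycle of $T^\circ$ is odd if and only if it contains $e$.
Suppose that there are three exceptional edges. Then every cycle of $T^\circ$ contains all of them or none.
So their deletion splits $T^\circ$ into three components, each incident with exactly two of them.
One of these components contains neither $x$ nor $y$, and only two edges of $T$ leave it.
This contradicts the $3$-connectivity of $T$.

Next we choose an odd cycle $Q$ of $T^\circ$.
If there is no central clique, then there is a virtual edge, and we let $Q$ be an odd cycle through it, using Lemma~\ref{lem:ear}.
Otherwise, let $Q$ be a shortest odd cycle containing two vertices of some central clique. It exists by the same lemma.
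Let $K$ be any central clique with at least two vertices on $Q$.
By Lemma~\ref{lem:ear}, $Q$ has a subpath $W$ that meets $K$ exactly in its ends and forms an odd cycle with the edge between them.
By the choice of $Q$, only one edge of $Q$ lies outside $W$.
So $Q$ is clean with respect to the central cliques, and it has a central passage.

Let $w\geq1$ be the number of edges of $Q$ that are central passages or virtual.
The rest of $Q$ consists of at most two exceptional edges and at most $w+2$ paths in $F$.
Expand $Q$ using Lemma~\ref{lem:path}.
We obtain a clean odd cycle with $m\geq w$ passages and length at most
\[
4\beta m+2+(w+2)h\leq6\beta m ,
\]
a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
Let $G,x,y$ be as in Theorem~\ref{thm:paths}, or let $G$ be as in Theorem~\ref{thm:odd} and let $x,y$ be any two distinct vertices.
In both cases it suffices to find an integer $M\geq1$ and paths from $x$ to $y$, respectively odd cycles, of lengths
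\begin{equation}\label{eq:target}
a,\ a+2,\ \ldots,\ a+2qM\qquad\text{with }a\leq7sM .
\end{equation}
Indeed, $q\geq k/(2\cdot10^{10})$ and $s\leq1001\sigma$, so
\[
2qM\geq q\Big(1+\frac{a}{7s}\Big)\geq ck\Big(1+\frac a\sigma\Big).
\]

Let $G^*$ be obtained from $G$ by making the vertex set of each cluster a clique.
Let $F$ be the forest given by Lemma~\ref{lem:forest} for the set of all vertices other than $x,y$ that lie in no cluster.
With these cliques and this forest, $(G^*,x,y)$ is a frame with $h=8\sigma$.
The number $N$ of clusters is at most $n/(2q+2)\leq10^{10}n/(2k)$.
Hence $\log_2N\leq33\sigma$, so that
\begin{equation}\label{eq:beta}
6\beta(N)\leq510\sigma\leq s .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
By Lemma~\ref{lem:path} and \eqref{eq:beta}, $G^*$ has a clean path $P$ from $x$ to $y$ with $m\geq1$ passages and length at most $sm$.
Every edge of $P$ that is not a passage is an edge of $G$.
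The passages lie in distinct clusters, and each of these clusters meets $P$ only in the ends of its passage.
So we may replace the passages, independently, by the paths given by Lemma~\ref{lem:cluster}.
Let $t_1,\ldots,t_m$ be the integers given by that lemma, and let $M=\sum t_i\geq m$.
We obtain the lengths in \eqref{eq:target}, with $a\leq sm+4sM\leq5sM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Suppose first that some cluster $K$ is not bipartite, and let $Z$ be a shortest odd cycle of $K$.
If $|Z|<6s$, take a flexible subgraph $H$ containing an edge of $Z$.
The path $W$ given by Lemma~\ref{lem:ear}, together with the paths in $H$ between its ends, yields \eqref{eq:target} with $M=1$.

If $|Z|\geq6s$, let $M=\lfloor|Z|/(3s)\rfloor$.
Choose $M$ vertices of $Z$ at mutual distance at least $3s$ along $Z$. For each of them, choose a flexible subgraph $H_i$ containing an edge of $Z$ incident with it.
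As $Z$ is a shortest odd cycle of $K$, distances along $Z$ are equal to distances in $K$.
So, as in Lemma~\ref{lem:cluster}, the graphs $H_i$ are disjoint, and there are disjoint arcs $Z_i$ of $Z$ such that $Z_i$ has length at most $2s$, has distinct ends in $H_i$, and contains $V(H_i)\cap V(Z)$.
The paths in $H_i$ between the ends of $Z_i$ have the same parity as $Z_i$. Otherwise $K$ would contain an odd closed walk of length at most $3s<|Z|$.
Replacing each $Z_i$ by these paths yields \eqref{eq:target}, with $a\leq|Z|+sM\leq7sM$.

So we may assume that every cluster is bipartite.
If an edge of $G$ joins two vertices in the same class of a cluster, then this edge and Lemma~\ref{lem:cluster} yield \eqref{eq:target}.
So assume that there is no such edge.

Give parity $0$ to the edges of $G^*$ that join two vertices in the same class of a cluster, and parity $1$ to all other edges.
Every edge of $G$ has parity $1$, so $G^*$ has an odd cycle, while no clique of the frame spans one.
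By Lemma~\ref{lem:cycle} and \eqref{eq:beta}, $G^*$ has a clean odd cycle with $m\geq1$ passages and length at most $sm$.
Replace its passages as in the proof of Theorem~\ref{thm:paths}.
The length of each inserted path has the parity of the passage that it replaces.
So all the resulting cycles have odd length, and we obtain \eqref{eq:target}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $G_0=K_{k,k}$, with roots in different classes.
Given $G_j$, take two disjoint copies of it, with roots $x',y'$ and $x'',y''$, and add the edges $x'x''$ and $y'y''$.
Let $G_{j+1}$ be the resulting graph, with roots $x'$ and $y''$.
By induction, $G_j$ is bipartite and $2$-connected, and it has $2^{j+1}k$ vertices and minimum degree at least $k$.

A path between the roots of $G_{j+1}$ uses exactly one of the two new edges, and the rest of it is a path between the roots of one copy of $G_j$.
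Hence the lengths of the paths between the roots of $G_j$ are exactly $j+1,j+3,\ldots,j+2k-1$.
The graph $G_{\sigma-2}$ has the required properties.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, The difference between consecutive primes, II, \emph{Proc. London Math. Soc.} 83 (2001), 532--562.
\bibitem{BS} J. A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.
\bibitem{BV} J. A. Bondy and A. Vince, Cycles in a graph whose lengths differ by one or two, \emph{J. Graph Theory} 27 (1998), 11--15.
\bibitem{Fan} G. Fan, Distribution of cycle lengths in graphs, \emph{J. Combin. Theory Ser. B} 84 (2002), 187--202.
\bibitem{GHLM} J. Gao, Q. Huo, C.-H. Liu and J. Ma, A unified proof of conjectures on cycle lengths in graphs, \emph{Int. Math. Res. Not.} 2022, 7615--7653.
\bibitem{LiuMa} C.-H. Liu and J. Ma, Cycle lengths and minimum degree of graphs, \emph{J. Combin. Theory Ser. B} 128 (2018), 66--95.
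\bibitem{LMo} H. Liu and R. Montgomery, A solution to Erd\H{o}s and Hajnal's odd cycle problem, \emph{J. Amer. Math. Soc.} 36 (2023), 1191--1234.
\bibitem{LYZ} Z. Liu, C. Yu and Q. Zeng, Forbidden cycle lengths in graphs: average degree, chromatic number and Tur\'an numbers, arXiv:2612.43706.
\bibitem{MMPS} A. Milojevi\'c, R. Montgomery, A. Pokrovskiy and B. Sudakov, Minimising the harmonic sum of cycle lengths, arXiv:2609.26401.
\bibitem{Th} C. Thomassen, Graph decomposition with applications to subdivisions and path systems modulo $k$, \emph{J. Graph Theory} 7 (1983), 261--271.
\bibitem{Tutte} W. T. Tutte, \emph{Connectivity in Graphs}, University of Toronto Press, 1966.
\bibitem{V} J. Verstra\"ete, On arithmetic progressions of cycle lengths in graphs, \emph{Combin. Probab. Comput.} 9 (2000), 369--373.
\end{thebibliography}

\end{document}
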